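\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ex}[1]{\mathrm{e}^{#1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\hp}{\tfrac{\mathrm{i}\pi}{2}}
\newcommand{\thp}{\tfrac{3\mathrm{i}\pi}{2}}
\newcommand{\bt}{\boldsymbol{\theta}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\Y}{\mathsf{Y}}
\newcommand{\Yt}{\widetilde{\mathsf{Y}}}
\newcommand{\Z}{\mathsf{Z}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\La}{\Lambda}
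\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\begin{center}
{\LARGE\bf Soliton form factors in the boundary Sine-Gordon model\\[1mm] with non-diagonal reflection}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We construct explicit solutions of the boundary form factor equations of the Sine-Gordon model with the general, non-diagonal, Ghoshal--Zamolodchikov reflection matrix, for any number of solitons and antisolitons and any value of the bulk coupling. A four-parameter family of contour integrals describes boundary changing operators, and its purely solitonic components are determinants. Its first variation solves the axioms for local boundary operators and provides the bootstrap form factors of the two exponentials in the boundary potential and of the time derivative of the boundary field.
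\end{abstract}

\tableofcontents

\section{Introduction}

In a massive integrable quantum field theory in 1+1 dimensions, the $\mathtt S$-matrix fixes a system of functional equations for the matrix elements of local operators between the vacuum and the multi-particle states. These matrix elements, the form factors, are the input for the spectral expansions of correlation functions. The approach goes back to Karowski and Weisz \cite{KW} and to Smirnov \cite{Sm}. Its basic example with non-diagonal scattering is the Sine-Gordon model, whose $\mathtt S$-matrix is described in \cite{ZZ}. On the full line, the multi-soliton form factors of this model are available through Smirnov's integrals \cite{Sm}, through Lukyanov's free field representation \cite{Lu95,Lu97} and through the off-shell Bethe Ansatz \cite{BFKZ,BK,KS}.

Ghoshal and Zamolodchikov \cite{GZ} found a two-parameter family of integrable boundary conditions for the model on a half-line, together with the associated reflection matrix. Apart from the Dirichlet limit, this matrix is not diagonal: the boundary can turn a soliton into an antisoliton. Form factor equations in the presence of a boundary first appeared for spin chains \cite{JKKMW}. They were carried over to field theory in \cite{HSWY,LS} and put into their present axiomatic form by Bajnok, Palla and Tak\'acs \cite{BPT06}. Operators which change the boundary condition were included by Lesage and Saleur \cite{LS} and by Bajnok and Holl\'o \cite{BH}.

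The known solutions for massive field theories concern diagonal reflection. They cover models with scalar scattering \cite{BH,BPT06,HLB,LS,Ta}, the Sine-Gordon model with Dirichlet condition, treated by Hou, Shi, Wang and Yang \cite{HSWY}, and the Smirnov--Fateev model with diagonal reflection \cite{La}. On the lattice side, Baseilhac and Kojima \cite{BKo} obtained form factors of the half-infinite XXZ chain with a triangular boundary, and Hara \cite{Ha} studied correlation functions of the XYZ chain with a boundary. For the closely related boundary quantum Knizhnik--Zamolodchikov equations, integral solutions are known for diagonal reflection matrices \cite{RSV}, and polynomial ones for non-diagonal matrices at special parameters \cite{SV}. For the Sine-Gordon model with a general integrable boundary, Lencs\'es and Tak\'acs \cite{LT} obtained and tested the breather form factors of the exponential $\ex{\I g\Phi/2}$ entering the boundary potential. They pointed out that the solitonic form factors of boundary exponentials, which they needed in order to examine a discrepancy with their numerical data, had not been constructed. To our knowledge, no solution in the soliton sector has been given since.

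The purpose of this paper is to provide such solutions. Theorem \ref{ThmMain} solves the equations for all particle numbers when the incoming and outgoing states see two Ghoshal--Zamolodchikov boundaries with independent parameters, the second one being rotated by a twist determined by these parameters. When the two boundaries coincide, this solution reduces to the one of the identity operator. Its derivatives at that point solve the axioms of \cite{BPT06} for local boundary operators. We show in Theorem \ref{ThmLocal} that their diagonal one-particle matrix elements are exactly those required by first order perturbation theory for the operators $\ex{\I g\Phi/2}$, $\ex{-\I g\Phi/2}$ and $\partial_t\Phi$. As always in the bootstrap approach, what is proved concerns the solutions, while their identification with Lagrangian fields remains a conjecture. Exponentials with an arbitrary exponent on an unchanged boundary are not obtained here.

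Several ingredients of the proof have known antecedents. The elementary integrals are modelled on the vertex and screening operators of \cite{Lu95} and on their boundary version \cite{HSWY}. Power series dressings of diagonal boundary states were used for triangular boundaries in \cite{BB,BKo}. The relation between the twist and the boundary parameters is of the type found in \cite{CLSW,Ne} for the open XXZ chain. In the bulk, the vanishing of the simplest untwisted integral is due to \cite{BK}, and the form factors of the field are recovered from a $\sigma^z$-twisted solution by differentiation in \cite{KS,Lu97}. The new steps are a deformation of the antisoliton operator which gives access to both off-diagonal reflection amplitudes, and a splitting of the integrand which reduces the kinematic residue to a single pinching.

Section \ref{SecBoot} recalls the scattering data and states the bootstrap equations. Section \ref{SecMain} presents their solution and the determinant formula. Local operators are treated in Section \ref{SecLocal}. Appendix \ref{AppSpecial} collects the special functions, Appendix \ref{AppEq} proves the equations for generic parameters, and Appendix \ref{AppAn} removes the genericity assumption and establishes the analytic properties.

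\section{The bootstrap program for the boundary Sine-Gordon model}
\label{SecBoot}

\subsection{The model and its scattering data}

The model is associated with the action
\begin{equation}
\label{action}
\int\!\dd t\int_{-\infty}^0\!\dd x\,\Big\{\tfrac12(\partial_t\Phi)^2-\tfrac12(\partial_x\Phi)^2+\lambda\cos(g\Phi)\Big\}
-\int\!\dd t\,\Big\{\lambda_+\ex{\I g\Phi(0,t)/2}+\lambda_-\ex{-\I g\Phi(0,t)/2}\Big\},
\end{equation}
where $0<g^2<8\pi$. We denote the soliton mass by $M$ and set
\begin{equation}
\xi=\frac{\pi g^2}{8\pi-g^2},\qquad \nu=\frac{\pi}{\xi},\qquad q=-\ex{-\I\pi\nu},\qquad [l]=\frac{q^l-q^{-l}}{q-q^{-1}} .
\end{equation}
We write $\sh(x)=\sinh(\nu x)$ and $\ch(x)=\cosh(\nu x)$. A double sign in the argument of a function stands for a product: $f(x\pm y)=f(x+y)f(x-y)$. The special functions $\varpi,\phi,\psi,E,F$ and $r_{\min}$ are defined in Appendix \ref{AppSpecial}.

The soliton and antisoliton form the basis $v_+,v_-$ of $\mathfrak h=\mathbb C^2$. Their $\mathtt S$-matrix is \cite{ZZ}
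\begin{equation}
\mathtt S(\theta)=a(\theta)\begin{pmatrix}1&0&0&0\\0&b&c&0\\0&c&b&0\\0&0&0&1\end{pmatrix},\qquad
a(\theta)=\frac{\phi(\theta+\hp)}{\phi(\theta-\hp)},\quad
b=\frac{\sh(\theta)}{\sh(\I\pi-\theta)},\quad c=\frac{\sh(\I\pi)}{\sh(\I\pi-\theta)} .
\end{equation}
The reflection matrix depends on $\mu=(\mu_1,\mu_2)$ and reads $\mathtt R(\theta|\mu)=\varrho(\theta|\mu)\mathtt K(\theta|\mu)$, with
\begin{align}
\mathtt K(\theta|\mu)&=\ch(\mu_1)\ch(\mu_2)\ch(\theta)+\sh(\mu_1)\sh(\mu_2)\sh(\theta)\,\sigma^z+\tfrac{\I}{2}\sh(2\theta)\,\sigma^x ,\label{defK}\\
\varrho(\theta|\mu)&=4\,\frac{r_{\min}(\theta)}{r_{\min}(-\theta)}\,\psi(\theta-\hp\pm\mu_1)\,\psi(\theta-\hp\pm\mu_2).\label{defrho}
\end{align}
This is the matrix of \cite{GZ} in the form used in \cite{BPTT}, whose parameters are $\eta=-\I\nu\mu_1$ and $\vartheta=\nu\mu_2$. The factor $\varrho$ is the minimal solution of the unitarity and crossing conditions
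\[
\mathtt R(\theta)\mathtt R(-\theta)=1,\qquad \mathtt R_{+-}(\hp-\theta)=a(2\theta)\,\mathtt R_{+-}(\hp+\theta).
\]
These leave an overall sign free, and we take $\mathtt R(0)=-1$. We assume throughout that
\begin{equation}
\label{range}
|\Im\mu_1|<\tfrac{\pi+\xi}{2},\qquad |\Im\mu_2|<\tfrac{\pi+\xi}{2}.
\end{equation}
This includes all real $\vartheta$ and all $0\le\eta<\frac\pi2(\nu+1)$, which is the whole physical range up to, and excluding, the Neumann value of $\eta$. We shall also need the twisted matrix
\begin{equation}
\mathtt R(\theta|\mu,\chi)=\ex{\chi\sigma^z/2}\,\mathtt R(\theta|\mu)\,\ex{-\chi\sigma^z/2}.
\end{equation}

\subsection{The bootstrap equations in the soliton/antisoliton sector}

Consider a boundary operator which maps the states of a boundary with reflection matrix $\mathtt R$ to those of a boundary with reflection matrix $\mathtt R'$. Its form factors $\cF(\bt_n)$, $n\ge0$, are meromorphic functions of $\bt_n=(\theta_1,\dots,\theta_n)$ with values in the linear forms on $\mathfrak h_1\otimes\dots\otimes\mathfrak h_n$. Their components are written $\cF_{\varepsilon_1\dots\varepsilon_n}$. Indices on a matrix indicate the spaces on which it acts, and $\mathtt P$ is the permutation. We also introduce two matrices on an extra space $\mathfrak h_0$. The first has linear forms as entries:
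\begin{equation}
\big[\cM(\theta',\theta|\bt_n)\big]_{\varepsilon'\varepsilon}=\cF_{-\varepsilon',\,\varepsilon,\,\bullet}(\theta'+\I\pi,\theta,\bt_n).
\end{equation}
The second is the double-row monodromy matrix
\begin{equation}
\mathtt T_0(\theta)=\mathtt S_{01}(\theta+\theta_1)\cdots\mathtt S_{0n}(\theta+\theta_n)\,\mathtt R_0(\theta)\,\mathtt S_{0n}(\theta-\theta_n)\cdots\mathtt S_{01}(\theta-\theta_1).
\end{equation}
With the particle indices restored, the equations of \cite{BH,BPT06,LS} are:
\begin{itemize}
\item[i)] exchange:
\[
\cF(\dots,\theta_j,\theta_{j+1},\dots)=\cF(\dots,\theta_{j+1},\theta_j,\dots)\,\mathtt P_{j\,j+1}\,\mathtt S_{j\,j+1}(\theta_j-\theta_{j+1});
\]
\item[ii)] reflection:
\[
\cF(\theta_1,\dots,\theta_{n-1},\theta)=\cF(\theta_1,\dots,\theta_{n-1},-\theta)\,\mathtt R_n(\theta);
\]
\item[iii)] crossed reflection:
\[
\cF(\I\pi-\theta,\theta_2,\dots,\theta_n)=\cF(\I\pi+\theta,\theta_2,\dots,\theta_n)\,\big(\sigma^x\,\mathtt R'(\theta)^{\mathtt t}\,\sigma^x\big)_1;
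\]
\item[iv)] kinematic pole: $\cM$ has at most a simple pole at $\theta'=\theta$, and
\[
-\I\Res_{\theta'=\theta}\cM(\theta',\theta|\bt_n)=\cF(\bt_n)\big\{1-\mathtt R'_0(-\theta)\,\mathtt T_0(\theta)\big\}.
\]
\end{itemize}
Local boundary operators correspond to $\mathtt R'=\mathtt R$. One further requires at most exponential growth in each rapidity, and that the poles in the physical domain
\begin{equation}
\label{phys}
\pi\ge\Im\theta_1\ge\dots\ge\Im\theta_n\ge0
\end{equation}
be either kinematic or associated with bound states. The residues at the latter define the form factors involving breathers or excited boundaries. Under \eqref{range}, $\mathtt R$ is regular at $\I\pi/2$, so the boundary kinematic axiom of \cite{BPT06} only asks for the absence of a pole at $\theta_j=\I\pi/2$.

\section{Main results: integral representations for the boundary form factors}
\label{SecMain}

We take $\mathtt R(\theta)=\mathtt R(\theta|\mu)$ and $\mathtt R'(\theta)=\mathtt R(\theta|\mu',\chi)$, where
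\begin{equation}
\label{defchi}
\chi=\nu\,(\mu'_1+\mu'_2-\mu_1-\mu_2).
\end{equation}
Let $\cD$ be the set of $(\mu,\mu')$ such that $\mu$ and $\mu'$ satisfy \eqref{range} and $\Im\chi>-\pi$. It is open and convex, and it contains the diagonal $\mu'=\mu$. We put
\begin{equation}
\La=\ex{\nu(\mu_1+\mu_2)},\qquad \La'=\ex{\nu(\mu'_1+\mu'_2)}=\ex{\chi}\La,\qquad\kappa=\I/\La .
\end{equation}
The parameters are called \emph{generic} when $\nu$ is irrational and $(\mu,\mu')$ avoids a countable union of hyperplanes. In particular, $\La^2$ and $\La'^2$ then lie outside $q^{2\mathbb Z}$.

\subsection{The auxiliary functions and the integration curves}

For a function $f$, let
\begin{equation}
H[f](u)=\prod_{p=1}^2 f\big(\mu_p+\hp\pm(\I\pi-u)\big)\,f\big(\hp-\mu'_p\pm u\big).
\end{equation}
The one-body factors and the normalisation constant are
\begin{equation}
h(u)=\sinh(u)\,H[\varpi](u),\qquad r(\theta)=\frac{r_{\min}(\theta)}{H[E](\theta)},\qquad
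\varkappa=\frac{16\,\I\,\ex{\I\pi\nu/2}}{\xi\,F(\I\pi)} .
\end{equation}
In each integration variable $u$, every integrand below is an entire function times a product of factors $\varpi(\lambda-u)$ and $\varpi(\lambda+u)$, with $\lambda$ independent of the integration variables. We call the poles of the former factors \emph{ascending} and those of the latter \emph{descending}. All integrals run from $-\infty$ to $+\infty$ along a curve which is horizontal outside a compact set and passes below the ascending poles and above the descending ones. A convergent integral of this kind is meromorphic in its parameters. It can only be singular when an ascending and a descending pole collide.

\subsection{The elementary integrals}

Let $w=\mathsf A_1\cdots\mathsf A_{3m}$ be a word made of $n=2m$ letters $\V(\theta_1),\dots,\V(\theta_n)$ and of $m$ letters $\X$. Attach variables $u_1,\dots,u_m$ to the letters $\X$, from left to right, and let $\tau_k$ be the variable, $\theta_j$ or $u_a$, carried by $\mathsf A_k$. For an antisymmetric polynomial $P$ in $y_a=2\cosh u_a$, define
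\begin{equation}
\label{bracket}
\langle w\rangle_P=\prod_{j=1}^n r(\theta_j)\int\prod_{a=1}^m\big\{\varkappa\,h(u_a)\,\dd u_a\big\}\;P(y_1,\dots,y_m)\prod_{k<l}G_{\mathsf A_k\mathsf A_l}(\tau_k\pm \tau_l),
\end{equation}
where
\begin{equation}
G_{\V\V}(\tau)=F(\tau),\qquad G_{\V\X}(\tau)=G_{\X\V}(\tau)=\phi(\tau-\I\pi),\qquad G_{\X\X}(\tau)=2\sh(\tau-\I\pi).
\end{equation}
This is a finite sum of products of one-dimensional integrals. By \eqref{asympt}, $h(u)$ grows like $\exp\{(1+2\nu-\Im\chi/\pi)|\Re u|\}$. Each letter $\V$ lowers this exponent by $1+\nu$, and each other letter $\X$ raises it by $2\nu$. Hence \eqref{bracket} converges when the degree of $P$ in each variable satisfies
\begin{equation}
\label{conv}
\deg P<2m-1+\Im\chi/\pi .
\end{equation}
This holds on all of $\cD$ for $P_0=\prod_{a<b}(y_a^2-y_b^2)$.

We set $\langle w\rangle_P=0$ if $w$ does not contain twice as many $\V$'s as $\X$'s, and extend the bracket linearly. We also add a counting letter $\Q$, which is eliminated by the rules
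\begin{equation}
\Q\V=q^{-1}\V\Q,\qquad\Q\X=q^2\X\Q,\qquad\langle w\Q\rangle_P=\langle w\rangle_P .
\end{equation}
These imply $\langle\Q w\rangle_P=\langle w\rangle_P$.

\subsection{A family of solutions to equations i)--iv)}

The particles are represented by
\begin{equation}
\Z_+(\theta)=\ex{-\nu\theta/2}\,\V(\theta),\qquad \Z_-(\theta)=\ex{\nu\theta/2}\,\Yt(\theta),\qquad
\Yt=\Y+\kappa\V\Q,\qquad \Y=\X\V-q\V\X,
\end{equation}
and the two boundaries by the formal series
\begin{equation}
\B=\sum_{l\ge0}\beta_l(\La)\,\X^l,\qquad \B'=\sum_{k\ge0}\ex{-k\chi}\beta_k(1/\La')\,\X^k,\qquad
\beta_l(\La)=\prod_{j=1}^l\frac{\I}{[j]\,(\La q^{-j}-\La^{-1}q^{j})} .
\end{equation}

\begin{theorem}
\label{ThmMain}
For generic parameters, define $\Psi$ by the finite sums
\begin{equation}
\label{defPsi}
\Psi_{\varepsilon_1\dots\varepsilon_n}(\bt_n|\mu,\mu')=\big\langle\,\B'\,\Z_{\varepsilon_1}(\theta_1)\cdots\Z_{\varepsilon_n}(\theta_n)\,\B\,\big\rangle_{P_0},
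\end{equation}
so that $\Psi=1$ for $n=0$ and $\Psi=0$ for odd $n$. Then $\Psi$ extends to all $\xi>0$ and $(\mu,\mu')\in\cD$. At generic $\bt_n$, the extension is continuous in $\xi$ and holomorphic in $(\mu,\mu')$. It has the following properties.
\begin{itemize}
\item[a)] It solves $\mathrm{i)}$--$\mathrm{iv)}$ with $\mathtt R=\mathtt R(\cdot|\mu)$ and $\mathtt R'=\mathtt R(\cdot|\mu',\chi)$.
\item[b)] Its poles in the domain \eqref{phys} lie on the hyperplanes
\begin{gather*}
\theta_j-\theta_k=\I\pi-\I\xi l,\qquad \theta_j+\theta_k=\I\pi+\varepsilon\I\xi l\qquad (j<k),\\
\theta_j=\varepsilon\mu_p-\I\xi(l+\tfrac12),\qquad\theta_j=\I\pi+\varepsilon\mu'_p+\I\xi(l+\tfrac12),
\end{gather*}
where $l\ge0$ is an integer, $\varepsilon\in\{+,-\}$ and $p\in\{1,2\}$.
\item[c)] It is $\mathrm O(\ex{L|\Re\theta_j|})$ when $|\Re\theta_j|\to\infty$, with $\Im\theta_j\in[0,\pi]$ fixed and the other rapidities fixed and generic. The constant $L$ does not depend on $n$.
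\end{itemize}
\end{theorem}

The first line in b) lists the kinematic poles ($l=0$) and the breather poles ($l\ge1$). The second lists the boundary bound state poles of $\mathtt R(\theta_j)$ and $\mathtt R'(\I\pi-\theta_j)$. None of them is at $\theta_j=\I\pi/2$. When $\xi>\pi$ and $|\Im\mu_p|,|\Im\mu'_p|<\xi/2$, only the kinematic poles meet \eqref{phys}.

The proof occupies Appendices \ref{AppEq} and \ref{AppAn}. The exchange equation is established in \ref{AppI}, the two reflection equations in \ref{AppII} and \ref{AppIII}, and the kinematic pole equation in \ref{AppIV}.

\subsection{The purely solitonic component}

Since the boundary does not conserve the topological charge, the component with $n$ solitons and no antisoliton need not vanish. It has a particularly simple form. Let $t(u)=2\ch(2u)$ and
\begin{gather}
h_0(u|\mu,\mu')=\sinh(u)\prod_{p=1}^2\varpi(\mu_p-\hp\pm u)\,\varpi(\hp-\mu'_p\pm u),\label{defh0}\\
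J_{ab}(\bt_n|\mu,\mu')=\I\varkappa\int\dd u\;\sh(2u)\,h_0(u|\mu,\mu')\;t(u)^a\,(2\cosh u)^{2b}\prod_{j=1}^n\phi(u\pm\theta_j).
\end{gather}

\begin{prop}
\label{PropDet}
Let $n=2m$ and $\I\pi-\bt_n=(\I\pi-\theta_1,\dots,\I\pi-\theta_n)$. Then
\begin{multline}
\Psi_{+\dots+}(\bt_n|\mu,\mu')=\prod_{j=1}^n\big\{\ex{-\nu\theta_j/2}r(\theta_j)\big\}\prod_{j<k}F(\theta_j\pm\theta_k)\\
\times\det_{0\le a,b<m}\Big[J_{ab}(\I\pi-\bt_n|\mu,\mu')+\ex{-\chi}J_{ab}(\bt_n|-\mu',-\mu)\Big].
\end{multline}
\end{prop}

This is proved in Appendix \ref{AppSym}.

\section{Form factors of the boundary exponentials and of the boundary field}
\label{SecLocal}

\subsection{The case of coinciding boundaries}

The next lemma is a boundary counterpart of the vanishing lemma of \cite{BK}, see also \cite{KS}. As there, the proof shifts a contour by $\I\xi$. Here the shift leaves a contribution from infinity, which cancels between the two terms in the determinant.

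\begin{lemma}
\label{LemVanish}
One has $\Psi(\bt_n|\mu,\mu)=0$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $n=2m$. For $\mu'=\mu$, one has $\chi=0$ and $h_0(u)=\sinh u$. Hence $J_{ab}=J_{ab}(\bt_n)$ does not depend on $\mu$. Take $\bt_n$ real, so that one may integrate along $\mathbb R$, and put
\[
A(u)=\prod_{j=1}^n(\cosh\theta_j+\I\sinh u)\,\phi(u\pm\theta_j).
\]
By \eqref{dilog}, the function $f(u)=\phi(u)\cosh(\frac u2+\frac{\I\pi}4)$ satisfies $f(u+\I\xi)=f(-u)$ and has no pole in $0\le\Im u\le\xi$. Since $A(u)=\prod_j2f(u\pm\theta_j)$, the same is true of $A$. Define $C_b(\bt_n)$ by
\[
\prod_{j=1}^n(\cosh\theta_j+\I\sinh u)-\prod_{j=1}^n(\cosh\theta_j-\I\sinh u)=\sinh u\sum_{b=0}^{m-1}C_b(\bt_n)(2\cosh u)^{2b}.
\]
As $\sh(2u)t(u)^a$ is $\I\xi$-periodic, we get
\[
\sum_{b=0}^{m-1}J_{ab}(\bt_n)C_b(\bt_n)=\I\varkappa\lim_{T\to\infty}\bigg(\int_{-T}^{T}-\int_{-T+\I\xi}^{T+\I\xi}\bigg)A(u)\sh(2u)\,t(u)^a\,\dd u .
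\]
By Cauchy's theorem, only the two vertical sides of the rectangle contribute. By \eqref{asympt}, for $0\le a<m$ the integrand tends to $\varepsilon(-1)^m2^{-n-1}\delta_{a,m-1}$ as $\Re u\to\varepsilon\infty$. The left-hand side is therefore independent of $\bt_n$, for real and then for complex $\bt_n$. Since $n$ is even, $C_b(\I\pi-\bt_n)=-C_b(\bt_n)$. Consequently
\[
\sum_{b=0}^{m-1}\big[J_{ab}(\I\pi-\bt_n)+J_{ab}(\bt_n)\big]C_b(\bt_n)=0 .
\]
The coefficient $C_{m-1}$ is a non-zero multiple of $\sum_j\cosh\theta_j$. Thus $\Psi_{+\dots+}=0$ by Proposition \ref{PropDet}.

Assume now that all components with fewer than $k$ minus signs vanish. Since $\mathtt R_{-+}\ne0$, equation ii) shows that those with $k$ minus signs and $\varepsilon_n=-$ vanish. Since the transmission amplitude is not zero, equation i) shows that $\Psi_{\dots+-\dots}=0$ implies $\Psi_{\dots-+\dots}=0$. Hence all components with $k$ minus signs vanish.
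\end{proof}

\subsection{Solutions of the axioms for local operators}

Let $\bar\mu=(\mu_1,-\mu_2)$. One has $\mathtt R(\theta|\bar\mu)=\sigma^x\mathtt R(\theta|\mu)\sigma^x$, and $\mathtt S$ commutes with $\sigma^x\otimes\sigma^x$. Hence, for $\mu'$ close to $\mu$,
\begin{equation}
\overline\Psi(\bt_n|\mu,\mu')=\Psi(\bt_n|\bar\mu,\bar\mu')\,\sigma_1^x\cdots\sigma_n^x
\end{equation}
solves i)--iv) with the twist $\nu(\mu'_2-\mu'_1-\mu_2+\mu_1)$ in place of \eqref{defchi}. We attach to three constant vector fields $D$ on the space of $(\mu_1,\mu_2,\chi)$ the following functions, all evaluated at $\mu'=\mu$:
\begin{equation}
\label{defXi}
\begin{array}{ll}
D=D_+:=\partial_{\mu_1}-\partial_{\mu_2}, & \Xi^D=(\partial_{\mu'_1}-\partial_{\mu'_2})\Psi,\\[1mm]
D=D_-:=\partial_{\mu_1}+\partial_{\mu_2}, & \Xi^D=(\partial_{\mu'_1}+\partial_{\mu'_2})\overline\Psi,\\[1mm]
D=D_-+2\nu\,\partial_\chi, & \Xi^D=(\partial_{\mu'_1}+\partial_{\mu'_2})\Psi .
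\end{array}
\end{equation}
These vector fields form a basis, and we extend $D\mapsto\Xi^D$ linearly. We write $D\mathtt R(\theta)$ for the derivative of $\mathtt R(\theta|\mu,\chi)$ along $D$ at $\chi=0$.

\begin{theorem}
\label{ThmLocal}
Let $\xi>0$ and let $\mu$ satisfy \eqref{range}. For every $D$, the functions
\begin{equation}
\cF^D(\bt_n)=-M\Big(\sum_{j=1}^n\cosh\theta_j\Big)\,\Xi^D(\bt_n)
\end{equation}
solve $\mathrm{i)}$--$\mathrm{iv)}$ with $\mathtt R'=\mathtt R=\mathtt R(\cdot|\mu)$. They have the properties $\mathrm{b)}$ and $\mathrm{c)}$ of Theorem \ref{ThmMain} with $\mu'=\mu$. The two-particle form factor has no kinematic pole, and its diagonal value is
\begin{equation}
\label{diag}
\cM^D(\theta,\theta|\emptyset)=\I M\sinh(\theta)\;\mathtt R(\theta)^{-1}D\mathtt R(\theta).
\end{equation}
In particular $\cF^D\neq0$ whenever $D\mathtt R\ne0$.
\end{theorem}

\begin{proof}
It suffices to treat the three cases in \eqref{defXi}. In each of them, the derivative in $\mu'$ acts on $\mathtt R'$ as $D$ and leaves $\mathtt R$ fixed. Differentiate i)--iv) at $\mu'=\mu$, writing the residue as an integral over a small circle. By Lemma \ref{LemVanish}, the terms containing the derivative of $\mathtt R'$ vanish, except in iv) for $n=0$. Thus $\Xi^D$ satisfies i)--iii), and iv) for $n\ge1$, with $\mathtt R'=\mathtt R$. For $n=0$, the right-hand side of iv) is replaced by
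\[
-D\mathtt R(-\theta)\,\mathtt R(\theta)=\mathtt R(\theta)^{-1}D\mathtt R(\theta).
\]
The function $\sum_j\cosh\theta_j$ is invariant under the substitutions occurring in i)--iii), and the pair $(\theta+\I\pi,\theta)$ drops out of it. Multiplying by it therefore preserves these equations. For two particles it equals $\cosh\theta-\cosh\theta'$, which removes the pole and gives \eqref{diag}. This is iv) for $n=0$, whose right-hand side vanishes when $\mathtt R'=\mathtt R$. Properties b) and c) pass to the derivatives by Cauchy's formula in $\mu'$, the bound c) being locally uniform in $\mu'$.
\end{proof}

\subsection{Identification of the operators}

In first order perturbation theory, adding a boundary operator to the Hamiltonian changes the reflection matrix by $\mathtt R^{-1}\delta\mathtt R=-\I\,\cM(\theta,\theta|\emptyset)/(M\sinh\theta)$. Formula \eqref{diag} is thus the diagonal matrix element expected of the derivative of the Hamiltonian along $D$. According to Al.~Zamolodchikov's relation, see \cite{BPT02,LT}, the couplings in \eqref{action} are, up to a common factor independent of $\mu$,
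\[
\lambda_+\propto\cosh\frac{\pi(\mu_2-\mu_1)}{\pi+\xi},\qquad \lambda_-\propto\cosh\frac{\pi(\mu_2+\mu_1)}{\pi+\xi}.
\]
Hence $D_+$ varies only $\lambda_+$ and $D_-$ varies only $\lambda_-$. The twist $\chi$ corresponds to conjugating the Hamiltonian by an exponential of the topological charge, and this charge is a multiple of $\Phi(0,t)$. These considerations support the following identification.

\begin{conj}
Let $n\ge2$ and $\varepsilon\in\{+,-\}$. The functions $\cF^{D_\varepsilon}(\bt_n)$ are the form factors of $(D_\varepsilon\lambda_\varepsilon)\,\ex{\varepsilon\I g\Phi(0,0)/2}$, and the functions $\cF^{\partial_\chi}(\bt_n)$ are those of a constant multiple of $\partial_t\Phi(0,0)$.
\end{conj}

\section{Conclusion}

We have solved the boundary form factor equations of the Sine-Gordon model with non-diagonal reflection, for all soliton numbers and all couplings. The solutions describe a four-parameter family of boundary changing operators and the three local operators which generate the variations of the reflection matrix. They include the operator whose breather form factors were tested in \cite{LT}. It remains open to lift the relation \eqref{defchi} between the twist and the boundary parameters, which would give boundary exponentials with an arbitrary exponent, and to prove the convergence of the associated spectral series.

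\appendix

\section{Special functions}
\label{AppSpecial}

\subsection{The quantum dilogarithm}

Let $\cN=\{2\pi k+\xi l:\ k,l\in\mathbb Z_{\ge0}\}$. We use the following standard properties of the quantum dilogarithm $\varpi$ with periods $\xi$ and $2\pi$, see \cite{Ru} and, for the normalisation, \cite[Appendix A]{KS}. It is meromorphic and depends continuously on $\xi$. Its poles are the points of $-\I(\pi+\frac\xi2)-\I\cN$, counted with the number of pairs $(k,l)$. It satisfies $\overline{\varpi(\lambda)}=\varpi(-\bar\lambda)$, $\varpi(0)=1$ and
\begin{equation}
\label{dilog}
\varpi(\lambda)\varpi(-\lambda)=1,\qquad\frac{\varpi(\lambda+\I\pi)}{\varpi(\lambda-\I\pi)}=2\ch(\lambda),\qquad
\frac{\varpi(\lambda+\I\xi/2)}{\varpi(\lambda-\I\xi/2)}=2\cosh\frac\lambda2 .
\end{equation}
As $\Re\lambda\to+\infty$ in a horizontal strip, $\log\varpi(\lambda)=-\I\lambda^2/(4\xi)+\mathrm{const}+\mathrm o(1)$. Hence
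\begin{equation}
\label{asympt}
\varpi(\lambda\pm u)=\ex{-\I\lambda u/\xi}\,(1+\mathrm o(1)),\qquad\Re u\to+\infty .
\end{equation}
We define three even functions
\begin{equation}
\phi(u)=\varpi\big(-\I\tfrac{\pi+\xi}2\pm u\big),\qquad \widehat\phi(u)=\varpi\big(-\I\tfrac{3\pi+\xi}2\pm u\big),\qquad\psi(u)=\varpi\big(-\hp\pm u\big).
\end{equation}
In particular $\phi(u)\sim\ex{-(1+\nu)u/2}$ as $\Re u\to+\infty$. From \eqref{dilog},
\begin{equation}
\label{phiid}
\phi(u\pm\hp)=\frac1{4\sinh(u)\sh(u)},\qquad\phi(u+\I\pi)=-2\I\sh(u-\hp)\,\widehat\phi(u),\qquad\psi(u\pm\hp)=\frac1{2\ch(u)} .
\end{equation}

\subsection{The minimal form factors}

Let $\log f$ be holomorphic and polynomially bounded in a strip $|\Im\lambda|<\delta$, and put
\[
\mathcal E[f](\theta)=\exp\int_{\mathbb R}\frac{\log f(\lambda)\,\dd\lambda}{2\pi\cosh(\theta-\lambda)} .
\]
Shifting the contour shows that $\mathcal E[f]$ is holomorphic and non-zero for $|\Im\theta|<\frac\pi2+\delta$, and that $\mathcal E[f](\theta\pm\hp)=f(\theta)$. If $f$ is meromorphic on $\mathbb C$, this identity continues $\mathcal E[f]$ meromorphically. The function $\log\mathcal E[f]$ has the parity of $\log f$. We set
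\begin{gather}
E=\mathcal E[\varpi],\qquad F(\theta)=-\I\sinh\tfrac\theta2\;\mathcal E[f_1](\theta-\I\pi),\qquad r_{\min}(\theta)=\sinh\theta\;\mathcal E[f_2](\theta-\hp),\\
f_1(\lambda)=\frac2{\phi(\lambda)\cosh\lambda},\qquad f_2(\lambda)=\frac{\sh(2\lambda)}{F(2\lambda+\I\pi)\sinh\lambda} .\nonumber
\end{gather}
Both $f_1$ and $f_2$ are even and positive on $\mathbb R$. Therefore
\begin{gather}
E(\theta)E(-\theta)=1,\qquad E(\theta\pm\hp)=\varpi(\theta),\label{Eid}\\
F(2\I\pi-\theta)=F(\theta)=a(\theta)F(-\theta),\qquad F(\theta)F(\theta+\I\pi)\,\phi(\theta-\hp)=1,\label{Fid}\\
r_{\min}(\I\pi-\theta)=r_{\min}(\theta),\qquad r_{\min}(\theta)\,r_{\min}(\theta+\I\pi)\,F(2\theta+\I\pi)=-\sinh(\theta)\sh(2\theta).\label{rminid}
\end{gather}
Up to normalisation, $F$ is the minimal form factor of \cite{KW}. The function $E$ is holomorphic and non-zero for $|\Im\theta|<\frac{3\pi+\xi}2$. The functions $F$ and $r_{\min}$ are holomorphic near the closed strips $0\le\Im\theta\le2\pi$ and $0\le\Im\theta\le\pi$ respectively. As $|\Re\theta|\to\infty$ in a horizontal strip, $F(\theta)=\mathrm O(\ex{(1+\nu)|\Re\theta|/4})$, while $E$ and $r_{\min}$ grow at most exponentially.

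Let $e(\theta|\mu)=\ch(\theta+\mu_1)\ch(\theta+\mu_2)$. Since $E(\lambda-\I\pi)/E(\lambda+\I\pi)=\psi(\lambda)$, the relations \eqref{phiid}, \eqref{Eid} and \eqref{rminid} give
\begin{gather}
\frac{r(\theta)}{r(-\theta)}=\frac{r_{\min}(\theta)}{r_{\min}(-\theta)}\prod_{p=1}^2\frac{\psi(\mu_p+\hp-\theta)}{\psi(\mu_p+\hp+\theta)}=\varrho(\theta|\mu)\,e(\theta|\mu),\label{rrefl}\\
r(\theta)\,r(\theta+\I\pi)\,h(\theta+\hp)\,F(2\theta+\I\pi)\,\phi(2\theta\pm\hp)=-\tfrac{\I}8 .\label{rkin}
\end{gather}

\section{Proof of the bootstrap equations for generic parameters}
\label{AppEq}

In this appendix the parameters and the rapidities are generic. We write $\Psi[P]$ for \eqref{defPsi} with $P_0$ replaced by an antisymmetric polynomial $P$ satisfying \eqref{conv}. We prove i)--iii) for every such $P$, and iv) for $P_0$ when $\Im\chi>0$.

\subsection{A common integration measure}

Put $x=\ex{2\nu u}$, $z=\ex{2\nu\theta}$ and $\Delta=2\ch(\mu_1-\mu_2)$. Then $t(u)=x+1/x$ and $4e(\theta|\mu)=\Delta+\La z+1/(\La z)$. By \eqref{dilog},
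\begin{equation}
h(u)=d(u)\,h_0(u),\qquad d(u)=4e(\hp-u|\mu)=\Delta-\frac{qx}\La-\frac\La{qx},
\end{equation}
with the odd function $h_0$ of \eqref{defh0}. By \eqref{phiid}, the factor attached in \eqref{bracket} to an ordered pair of letters is
\begin{equation}
\label{pairs}
\begin{array}{ll}
\V(\theta)\cdots\X: & \widehat\phi(u\pm\theta)\,\big(q^{-1}+(xz)^{-1}\big)\cdot(qx+z),\\[1mm]
\X\cdots\V(\theta): & \widehat\phi(u\pm\theta)\,\big(q^{-1}+(xz)^{-1}\big)\cdot(x+qz),\\[1mm]
\X\cdots\X: & t(u_a-\I\pi)-t(u_b)=\big(1-(q^2x_ax_b)^{-1}\big)\cdot(q^2x_a-x_b).
\end{array}
\end{equation}
We call the factor after the dot the \emph{weight} of the pair. It is the only part that depends on the order of the two letters. The combination $\Y$ has weight $(1-q^2)x$.

Up to the factors $r$ and $F$, every word in the given letters is thus the integral of a Laurent polynomial in $x_1,\dots,x_m$ against the same measure
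\begin{equation}
\label{measure}
P(y_1,\dots,y_m)\prod_{a=1}^m\Big\{\varkappa\,h_0(u_a)\prod_{j=1}^n\widehat\phi(u_a\pm\theta_j)\,\dd u_a\Big\}.
\end{equation}
The ascending and descending poles of \eqref{measure} are distinct, because $\pi\notin\cN$ and because of \eqref{range}. A curve separating them can be used for all the words at once. The map $u\mapsto-u$ exchanges the two families of poles. The density in \eqref{measure} changes sign under $u_a\mapsto-u_a$ and under $u_a\leftrightarrow u_b$. Hence:
\begin{equation}
\label{star}
\text{a Laurent polynomial invariant under one of these reflections integrates to zero.}
\end{equation}

\subsection{The exchange equation i)}
\label{AppI}

Write $w\equiv w'$ if the two expressions give the same bracket when inserted at any place of any word. The weight of $\X\Y-q^{-1}\Y\X$ is
\[
(1-q^2)(q^2x_1-x_2)\big\{(x_1+qz)x_2-q^{-1}x_1(qx_2+z)\big\}=(1-q^2)\frac zq\,(q^2x_1-x_2)(q^2x_2-x_1).
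\]
It is symmetric in $x_1,x_2$, so that by \eqref{star}
\begin{equation}
\label{serre}
\X\Y\equiv q^{-1}\Y\X .
\end{equation}
Let $\V_j=\V(\theta_j)$, and similarly for $\Y$ and $\Yt$. Evaluate the amplitudes $a,b,c$ at $\theta_1-\theta_2$ and put $c'=\ex{\nu(\theta_1-\theta_2)}c$ and $c''=\ex{\nu(\theta_2-\theta_1)}c$. Then
\[
b=\frac{q(z_1-z_2)}{q^2z_1-z_2},\qquad c'=\frac{(q^2-1)z_1}{q^2z_1-z_2},\qquad c''=\frac{(q^2-1)z_2}{q^2z_1-z_2},
\]
from which
\begin{equation}
\label{lin}
qx+z_1=b\,(x+qz_1)+c'(qx+z_2),\qquad x+qz_2=b\,(qx+z_2)+c''(x+qz_1).
\end{equation}
Together with $F(\theta)=a(\theta)F(-\theta)$, this gives
\begin{equation}
\label{ZF}
\V_1\V_2\equiv a\,\V_2\V_1,\qquad\V_1\Y_2\equiv a\,(b\,\Y_2\V_1+c'\,\V_2\Y_1),\qquad\Y_1\V_2\equiv a\,(b\,\V_2\Y_1+c''\,\Y_2\V_1).
\end{equation}
One has $\V_1\Yt_2=\V_1\Y_2+\kappa\V_1\V_2\Q$ and $\Yt_1\V_2=\Y_1\V_2+q^{-1}\kappa\V_1\V_2\Q$. The coefficients of $x$ in \eqref{lin} read $q=b+qc'$ and $1=qb+c''$. Hence \eqref{ZF} remains true with $\Yt$ in place of $\Y$. Finally, let
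\[
\mathsf W=\Y_1\V_2+q\V_1\Y_2=\X\V_1\V_2-q^2\V_1\V_2\X .
\]
By \eqref{serre}, $\X\mathsf W-\mathsf W\X\equiv[2]\,\Y_1\Y_2$. Thus
\begin{equation}
\label{YY}
\Yt_1\Yt_2\equiv[2]^{-1}(\X\mathsf W-\mathsf W\X)+\kappa\,\mathsf W\Q+q^{-1}\kappa^2\,\V_1\V_2\Q^2 .
\end{equation}
In each word on the right, $\V_1$ and $\V_2$ are adjacent. Therefore $\Yt_1\Yt_2\equiv a\,\Yt_2\Yt_1$. The exponential prefactors of $\Z_+$ and $\Z_-$ turn $c'$ and $c''$ into $c$, and the four relations become i).

\subsection{The reflection equation ii)}
\label{AppII}

The factor $G_{\mathsf A_k\mathsf A_l}(\tau_k\pm\tau_l)$ is even in the variable $\tau_l$ of the right letter. By \eqref{rrefl}, for any word $w$,
\begin{equation}
\label{rightV}
\langle w\,\V(\theta)\rangle_P=\varrho(\theta|\mu)\,e(\theta|\mu)\,\langle w\,\V(-\theta)\rangle_P .
\end{equation}
Next consider $\U=(1-\La^2)\Y+(q^2-1)\X\V$, whose weight is $(q^2-1)(\La^2x+qz)$. We have
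\[
\big(q^{-1}+(xz)^{-1}\big)(\La^2x+qz)=\La\,\big\{4e(-\theta|\mu)-d(-u)\big\}.
\]
In $\langle w\,\U(\theta)\rangle_P$, this is multiplied by $d(u)$ and by a Laurent polynomial which is even in the last variable $u$. The term $d(u)d(-u)$ drops out by \eqref{star}. What remains is $r(\theta)e(-\theta|\mu)$ times an even function of $\theta$. Hence
\begin{equation}
\label{rightU}
\langle w\,\U(\theta)\rangle_P=\varrho(\theta|\mu)\,e(-\theta|\mu)\,\langle w\,\U(-\theta)\rangle_P .
\end{equation}
By \eqref{serre} and induction on $l$,
\[
\Y\X^l\equiv q^l\X^l\Y,\qquad\V\X^l\equiv q^{-l}\X^l\V-q^{-1}[l]\,\X^{l-1}\Y .
\]
The coefficients $\beta_l=\beta_l(\La)$ satisfy $q^l\beta_{l-1}=\kappa[l](q^{2l}-\La^2)\beta_l$. Let $\zeta\in\mathbb C$ and place $(\Yt-\zeta\V)\B$ at the right end of a word. Its part containing no letter $\X$ is $(\kappa-\zeta)\V$. Its part containing $l\ge1$ letters $\X$ is
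\[
\beta_{l-1}\Y\X^{l-1}+\beta_l(\kappa q^{2l}-\zeta)\V\X^l\equiv\beta_l\,\X^{l-1}\big\{q^{-1}[l](\zeta-\kappa\La^2)\,\Y+(\kappa q^l-\zeta q^{-l})\,\X\V\big\}.
\]
For $\zeta=\kappa\La^2$, every part is a multiple of $\X^l\V$. For $\zeta=\kappa$, the part with $l=0$ vanishes and the others equal $\kappa q^{-1}[l]\beta_l\,\X^{l-1}\U$. So \eqref{rightV} applies in the first case and \eqref{rightU} in the second.

Evaluating the last index of $\Psi[P]$ on the vector
\[
w_\zeta(\theta)=\ex{-\nu\theta/2}v_--\zeta\,\ex{\nu\theta/2}v_+
\]
produces exactly $\Yt(\theta)-\zeta\V(\theta)$. A direct computation from \eqref{defK} gives
\[
\mathtt K(\theta|\mu)\,w_{\kappa\La^2}(\theta)=e(\theta|\mu)\,w_{\kappa\La^2}(-\theta),\qquad
\mathtt K(\theta|\mu)\,w_{\kappa}(\theta)=e(-\theta|\mu)\,w_{\kappa}(-\theta).
\]
The two sides of ii) thus agree on these two vectors, which form a basis of $\mathfrak h_n$.

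\subsection{The crossed reflection equation iii)}
\label{AppIII}

Let $w^*$ be the word $w$ read backwards, with each $\theta_j$ replaced by $\I\pi-\theta_j$. The functions $h$ and $r$ are unchanged when their argument $\tau$ is replaced by $\I\pi-\tau$ and, at the same time, $(\mu,\mu')$ is replaced by $(-\mu',-\mu)$. Under $\tau\mapsto2\I\pi-\tau$, the functions $G_{\V\V}$ and $G_{\V\X}$ are invariant, whereas $G_{\X\X}$ changes sign. The latter signs are compensated by reversing the order of the arguments of $P$. The substitution $u_a\mapsto\I\pi-u_{m+1-a}$ therefore gives
\begin{equation}
\label{mirror}
\langle w\rangle_P^{(\mu,\mu')}=\langle w^*\rangle_{P^*}^{(-\mu',-\mu)},\qquad P^*(y_1,\dots,y_m)=P(-y_1,\dots,-y_m).
\end{equation}
Read backwards and with $\La$ replaced by $1/\La'$, the expression $\U$ becomes a non-zero multiple of $\U'=(\La'^2-1)\Y-(q-q^{-1})\V\X$. Since $\varrho(\theta|-\mu')=\varrho(\theta|\mu')$ and $e(\theta|-\mu')=e(-\theta|\mu')$, formulae \eqref{rightV} and \eqref{rightU} become
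\begin{equation}
\label{left}
\begin{split}
\langle\V(\I\pi-\theta)\,w\rangle_P&=\varrho(\theta|\mu')\,e(-\theta|\mu')\,\langle\V(\I\pi+\theta)\,w\rangle_P,\\
\langle\U'(\I\pi-\theta)\,w\rangle_P&=\varrho(\theta|\mu')\,e(\theta|\mu')\,\langle\U'(\I\pi+\theta)\,w\rangle_P .
\end{split}
\end{equation}
We now use
\[
\X^k\Y\equiv q^{-k}\Y\X^k,\qquad\X^k\V\equiv q^k\V\X^k+[k]\,\Y\X^{k-1},\qquad\X^k\V\Q=q^{1-2k}\Q\X^k\V .
\]
The coefficients $\alpha_k=\ex{-k\chi}\beta_k(1/\La')$ of $\B'$ satisfy $q^{1-k}\alpha_{k-1}=\kappa[k](q\La'^2-q^{1-2k})\alpha_k$. Place $\B'(\Yt-\zeta\V)$ at the left end of a word, where $\Q$ may be dropped. Its part with no letter $\X$ is $(q\kappa-\zeta)\V$, and its part with $k\ge1$ letters $\X$ is
\[
\alpha_k\big\{[k](q\kappa\La'^2-\zeta)\,\Y+(\kappa q^{1-k}-\zeta q^k)\,\V\X\big\}\X^{k-1}.
\]
For $\zeta=q\kappa\La'^2$ all parts are multiples of $\V\X^k$, and for $\zeta=q\kappa$ all non-zero parts are multiples of $\U'\X^{k-1}$. Put $\check{\mathtt R}=\sigma^x\mathtt R'(\theta)^{\mathtt t}\sigma^x$. Using $\ex\chi=\La'/\La$, one finds from \eqref{defK} that
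\begin{align*}
\check{\mathtt R}\,w_{q\kappa\La'^2}(\I\pi-\theta)&=\varrho(\theta|\mu')\,e(-\theta|\mu')\,w_{q\kappa\La'^2}(\I\pi+\theta),\\
\check{\mathtt R}\,w_{q\kappa}(\I\pi-\theta)&=\varrho(\theta|\mu')\,e(\theta|\mu')\,w_{q\kappa}(\I\pi+\theta).
\end{align*}
Comparison with \eqref{left} proves iii) on a basis of $\mathfrak h_1$.

\subsection{The kinematic pole equation iv)}
\label{AppIV}

We go back to the original integrand \eqref{bracket}. A letter $\V(\theta)$ creates the following poles in the variable of a letter $\X$:
\begin{equation}
\label{poles}
\begin{array}{l|l|l}
 & \text{ascending} & \text{descending}\\ \hline
\V(\theta)\text{ left of }\X & \theta-\hp+\I\cN & \theta-\thp-\I\cN\\[1mm]
\V(\theta)\text{ right of }\X & \theta+\thp+\I\cN & \theta+\hp-\I\cN\\[1mm]
\text{in both cases} & -\theta+\thp+\I\cN & -\theta+\hp-\I\cN
\end{array}
\end{equation}
Let $n=2m$, so that there are $n+2$ rapidities and $m+1$ integration variables. Fix $\theta$ and put $s=2\I\sinh\theta$. The polynomial $P_0$ is the determinant built from the functions
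\[
(y^2-s^2)y^{2m-2},\ \dots,\ (y^2-s^2)y^2,\ (y^2-s^2),\ 1
\]
evaluated at $y_1,\dots,y_{m+1}$. For $\varepsilon\in\{+,-\}$, let $P_\varepsilon$ be the determinant in which the last function is replaced by $(s+\varepsilon y)/(2s)$. Then $P_0=P_++P_-$, and both terms satisfy \eqref{conv} since $\Im\chi>0$. We write $\cM[P]$ for the matrix $\cM$ built from $\Psi[P]$.

\begin{lemma}
\label{LemDirect}
The matrix $\cM[P_+](\theta',\theta|\bt_n)$ has at most a simple pole at $\theta'=\theta$, and $-\I$ times its residue is $\Psi(\bt_n)$ times the identity of $\mathfrak h_0$.
\end{lemma}

\begin{proof}
Put $\V_1=\V(\theta'+\I\pi)$ and $\V_2=\V(\theta)$. By \eqref{poles}, the collisions at $\theta'=\theta$ involve simple poles and take place at:
\begin{itemize}
\item $u=\theta+\hp$, when $\X$ stands between $\V_1$ and $\V_2$;
\item $u=\theta+\thp$, when $\X$ stands to the left of both;
\item $u=\theta-\hp$, when $\X$ stands to the right of both;
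\item $u=-\theta+\hp$, for every position of $\X$.
\end{itemize}
At the first point $y=s$, and at the three others $y=-s$. All the functions in the determinant $P_+$ vanish at $y=-s$, and all but the last one vanish at $y=s$. Each such zero cancels the pole coming from $\V_2$. Hence a word in which $\V_1$ and $\V_2$ are adjacent is regular at $\theta'=\theta$. In a word $w_1\V_1\X\V_2w_2$, where $w_1$ is a power of $\X$, only the curve of the middle variable $u$ is pinched, and only at $\theta+\hp$.

The factor responsible for this pinching is $\phi(u-\theta')\phi(u-\theta-\I\pi)$. Move the curve upwards across $u=\theta'+\hp$. The new integral is regular. By \eqref{phiid}, the residue picked up contributes $2\I\pi/\{4\nu(\theta'-\theta)\}$ to leading order. We evaluate the rest of the integrand at $\theta'=\theta$ and $u=\theta+\hp$.

A letter $\V(\theta_j)$ is coupled to the triple $\V_1\X\V_2$ by the product, over $\tau=\theta-\theta_j$ and $\tau=\theta+\theta_j$, of $F(\tau+\I\pi)\phi(\tau-\hp)F(\tau)$. This equals $1$ by \eqref{Fid}. By \eqref{phiid}, a letter $\X$ with variable $u_a$ is coupled to the triple by
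\[
\frac1{4\sinh(u_a-\theta-\thp)\sinh(u_a+\theta-\hp)}=\frac1{y_a^2-s^2}\qquad\text{or}\qquad\frac1{4\sinh(\theta-\hp\pm u_a)}=\frac1{s^2-y_a^2},
\]
according to whether it belongs to $w_1$ or to $w_2$. At $y=s$ the polynomial $P_+$ agrees with $P_0$. These factors therefore reduce it to the polynomial $P_0$ in the $m$ remaining variables. The factors internal to the triple give $-\I\varkappa F(\I\pi)/8$, by \eqref{rkin}. Altogether,
\[
-\I\Res_{\theta'=\theta}\langle w_1\V_1\X\V_2w_2\rangle_{P_+}=\frac{\pi}{2\nu}\cdot\frac{-\I\varkappa F(\I\pi)}8\,\langle w_1w_2\rangle_{P_0}=\ex{\I\pi\nu/2}\,\langle w_1w_2\rangle_{P_0}.
\]
Modulo words in which $\V_1$ and $\V_2$ are adjacent, the products $\Z_+\Z_+$ and $\Z_-\Z_-$ vanish, the latter by \eqref{YY}. At $\theta'=\theta$, the products $\Z_+\Z_-$ and $\Z_-\Z_+$ reduce to $\V_1\X\V_2$ with the coefficients $\ex{-\I\pi\nu/2}$ and $-q\,\ex{\I\pi\nu/2}=\ex{-\I\pi\nu/2}$. The series $\B$ and $\B'$ do not depend on $n$, and the claim follows.
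\end{proof}

Equations i)--iii) hold for the fixed polynomial $P_-$. Apply iii) to the first particle. Then carry the second particle to the right end, reflect it and bring it back. This gives
\[
\cM[P_-](\theta',\theta|\bt_n)=\mathtt R'_0(-\theta')\;\cM[P_-](-\theta',-\theta|\bt_n)\;\mathtt T_0(\theta).
\]
Now $P_-$ is the polynomial $P_+$ associated with $-\theta$. By Lemma \ref{LemDirect}, the singular part of the middle factor is $\I\,\Psi(\bt_n)/(\theta-\theta')$. Hence
\[
-\I\Res_{\theta'=\theta}\cM[P_-](\theta',\theta|\bt_n)=-\Psi(\bt_n)\,\mathtt R'_0(-\theta)\,\mathtt T_0(\theta).
\]
Adding the contributions of $P_+$ and $P_-$ proves iv).

\section{The symmetrised representation and the analytic properties}
\label{AppAn}

\subsection{Symmetrisation and the determinant formula}
\label{AppSym}

The following identity is a two-parameter version, for the hyperoctahedral group, of Macdonald's formula for the Poincar\'e series \cite{Mac}. We include a proof.

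\begin{lemma}
\label{LemSym}
The alternating sum of $\prod_{a=1}^ld(u_a)\prod_{a<b}\big(t(u_a-\I\pi)-t(u_b)\big)$ over the $2^ll!$ signed permutations of $u_1,\dots,u_l$ equals
\[
\frac{\I^l}{\beta_l(\La)}\prod_{a=1}^l(x_a-x_a^{-1})\prod_{a<b}\big(t(u_a)-t(u_b)\big).
\]
\end{lemma}

\begin{proof}
The formula
\[
(\mathcal Lp)(t(u))=\frac{d(u)\,p(t(u-\I\pi))-d(-u)\,p(t(-u-\I\pi))}{x-x^{-1}}
\]
defines a linear map on polynomials. Letting $x\to\infty$ shows that $\mathcal Lt^{j-1}=(\La q^{1-2j}-\La^{-1}q^{2j-1})t^{j-1}$ plus terms of lower degree. The trace of $\mathcal L$ on polynomials of degree less than $l$ is therefore $[l](\La q^{-l}-\La^{-1}q^l)=\I\beta_{l-1}/\beta_l$.

Argue by induction on $l$. Sum first over the signed permutations of $u_2,\dots,u_l$, and then over the sign of $u_1$. The result is $\I^{l-1}\beta_{l-1}^{-1}\prod_a(x_a-x_a^{-1})$ times the Vandermonde determinant with $\mathcal L$ applied in its first variable. The remaining sum applies $\mathcal L$ in each variable in turn and adds the results. This multiplies the determinant by the trace of $\mathcal L$.
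\end{proof}

Consider a term $\alpha_k\beta_l\langle\X^kw\X^l\rangle_{P_0}$ of \eqref{defPsi}. The last $l$ variables are coupled to the other letters by factors invariant under signed permutations. By the antisymmetry of \eqref{measure} and Lemma \ref{LemSym}, we may make in these variables the replacement
\begin{equation}
\label{repl}
\beta_l\prod_ah(u_a)\prod_{a<b}\big(t(u_a-\I\pi)-t(u_b)\big)\ \longrightarrow\ \frac1{l!}\prod_a\big\{\I\sh(2u_a)\,h_0(u_a|\mu,\mu')\big\}\prod_{a<b}\big(t(u_a)-t(u_b)\big).
\end{equation}
For the first $k$ variables, put $u'_a=\I\pi-u_a$. By \eqref{mirror}, the corresponding product, with $\alpha_k$ in place of $\beta_l$, may be replaced by
\begin{equation}
\label{repl2}
\frac1{k!}\prod_a\big\{\I\,\ex{-\chi}\sh(2u'_a)\,h_0(u'_a|-\mu',-\mu)\big\}\prod_{a<b}\big(t(u'_a)-t(u'_b)\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{PropDet}]
Here $w=\V(\theta_1)\cdots\V(\theta_n)$ and $k+l=m$. A left variable and a right variable are coupled by $t(u'_a)-t(u_b)$, and $\cosh^2u_a=\cosh^2u'_a$. A left variable is coupled to the rapidities by $\prod_j\phi(u'_a\pm\theta_j)$, and a right variable by $\prod_j\phi(u_b\pm(\I\pi-\theta_j))$. By the binomial formula, the sum over $k$ is thus $1/m!$ times the integral of the product of the Vandermonde determinants in $t$ and in $y^2$, taken against the $m$-th power of the sum of the left and right one-body measures. Andr\'eief's identity gives the stated determinant. For non-generic parameters it follows by continuity, see \ref{AppExt}.
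\end{proof}

\subsection{Extension to all parameters}
\label{AppExt}

After the replacements \eqref{repl} and \eqref{repl2}, the denominators of $\alpha_k$ and $\beta_l$ have disappeared. All integrals still converge on $\cD$. By \eqref{range}, the poles of $h$, and those of $h_0$, do not collide among themselves. Neither do the poles of a single factor $\phi$. So, for any $\xi>0$ and $(\mu,\mu')\in\cD$, no collision occurs at generic $\bt_n$. This gives the extension stated in Theorem \ref{ThmMain}.

For irrational $\nu$, equations i)--iv) hold at generic points of the open subset $\Im\chi>0$ of $\cD$. They extend to $\cD$ by analytic continuation, and then to rational $\nu$ by continuity. For iv), the argument is applied to the integrals of $(\theta'-\theta)^k\cM$, $k\ge0$, over a small circle centred at $\theta$. By \eqref{poles}, the radius can be chosen locally uniformly in the parameters so that the circle encloses no other pole. This proves a).

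\subsection{The poles in the physical domain}

Take the parameters generic and $\bt_n$ in \eqref{phys}. The factors $F(\theta_j\pm\theta_k)$ and $r_{\min}(\theta_j)$ are regular there. By $E(\lambda)=\varpi(\lambda+\hp)/E(\lambda+\I\pi)$ and \eqref{range}, the poles of $r(\theta_j)$ lie at $\theta_j=\mu_p-\I\xi(l+\frac12)$ and $\theta_j=\I\pi+\mu'_p+\I\xi(l+\frac12)$.

The descending poles of $h$ satisfy $\Im u<0$, and its ascending poles satisfy $\Im u>\pi$. The only ones that can meet a pole of \eqref{poles} are the descending poles $-\mu_p-\I\frac{\pi+\xi}2-\I\cN$, which meet $\theta_j-\hp+\I\cN$, and the ascending poles $-\mu'_p+\I\frac{3\pi+\xi}2+\I\cN$, which meet $\theta_j+\hp-\I\cN$. This gives the remaining hyperplanes in the second line of b).

The collisions among the poles \eqref{poles} give the first line of b) and, in addition, the hyperplanes $2\theta_j=\I\pi+\varepsilon\I\xi l$. It remains to show that the latter carry no pole. By \eqref{mirror}, it is enough to consider a letter $\X$ to the right of $\V(\theta_j)$. The relevant one-dimensional integrals have the form
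\[
\int\phi\big(u\pm(\theta_j-\I\pi)\big)\,f(u)\,\dd u ,
\]
where, by \eqref{pairs}, $f$ is an odd function times an $\I\xi$-periodic one. Hence $f(-u)=-f(u)$ for $u\in\frac{\I\xi}2\mathbb Z$. At $2\theta_j=\I\pi-\I\xi l$, the simple poles $\theta_j-\hp+\I\xi l_1$ and $-\theta_j+\hp-\I\xi l_2$ collide for $l_1+l_2=l$. Let $\rho_k$ be the residue of $\phi$ at $\hp+\I\xi k$. The residue of the integral in $\theta_j$ is then proportional to
\[
\sum_{l_1+l_2=l}\rho_{l_1}\rho_{l_2}\,f\big(\tfrac{\I\xi}2(l_1-l_2)\big)=0 .
\]
This proves b) for generic parameters. The general case follows by passing to the limit in Cauchy's formula in the variables $\theta_j$, on small circles which avoid the collisions.

\subsection{The growth in the rapidities}

Expand the symmetrised representation into products of one-dimensional integrals. In each product, the powers $y^{2b}$, $0\le b<m$, occur once each. As $|\Re\theta_j|\to\infty$, the curves can be kept in a fixed horizontal strip, with detours of bounded length and at a fixed distance from the poles. By \eqref{asympt}, the integrand carrying $y^{2b}$ is bounded by a constant times
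\[
\exp\big\{\gamma_b|\Re u|-(1+\nu)\max(|\Re u|,|\Re\theta_j|)\big\},\qquad\gamma_b=\nu-\frac{\Im\chi}\pi-2(m-1-b)<1+\nu .
\]
Its integral is always $\mathrm O(1)$, and it is $\mathrm O(\ex{-(1+\nu)|\Re\theta_j|})$ when $\gamma_b<0$. At most $(3+\nu)/2$ values of $b$ have $\gamma_b\ge0$. The factors $F$ contribute $\mathrm O(\ex{m(1+\nu)|\Re\theta_j|})$. The function $r(\theta_j)$ and the prefactor of $\Z_{\varepsilon_j}(\theta_j)$ grow at most at an exponential rate independent of $n$. The terms proportional to $m$ in the total exponent cancel, and all the bounds are locally uniform on $\cD$. This proves c) and completes the proof of Theorem \ref{ThmMain}. \qed

\end{document}
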